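\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bt}{\mathbf{t}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the Koszul property of diagonal subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I\subset K[x_1,\dots,x_n]$ be a complete intersection of three forms of
degree $d$. A theorem of Kumar \cite{Ku} states that $K[(I^e)_{ed+c}]$ is a
Koszul algebra whenever $c\geq \frac d2$ and $e>0$. We give a short proof,
uniform in $c$ and $e$, by sorting the monomials of a Tate complex. We also show
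that the theorem holds over every Koszul base ring, and that it is false for four
forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be any field, let $S=K[x_1,\dots,x_n]$, and let $I=(f_1,\dots,f_k)$,
where the $f_i$ are a regular sequence of forms of degree $d$. The \emph{Rees
algebra} $\Rees(I)=S[f_1z,\dots,f_kz]\subset S[z]$ is bigraded, with $x_i$ in
bidegree $(1,0)$ and $f_iz$ in bidegree $(0,1)$. Fix positive integers $c$ and
$e$. The \emph{diagonal} of a bigraded object $M$ is
$M_\Delta=\bigoplus_s M_{(cs,es)}$, graded by $s$. Taking diagonals is exact, and
$\Rees(I)_\Delta\cong K[(I^e)_{ed+c}]$. A standard graded $K$-algebra $D$ is
called \emph{Koszul} if $\Tor^D_m(K,K)_s=0$ for $s>m$. The notion is due to
Priddy \cite{P}, and \cite{PP} is a general reference.

\medskip

Conca, Herzog, Trung and Valla proved that $\Rees(I)_\Delta$ is quadratic for
$c\geq\frac d2$ and Koszul for $c\geq\frac{d(k-1)}{k}$
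\cite[Corollary 6.10]{CHTV}. They asked whether the first bound already gives
Koszulness \cite[p.~900]{CHTV}. The first test case was the pinched Veronese
$K[(x_1^2,x_2^2,x_3^2)_3]$. It is Koszul by Caviglia \cite{C} (see also Vu
\cite{V}), although it has no Koszul filtration by Berghofer \cite{Be}. Caviglia
and Conca \cite{CC} settled the case of three quadrics. Kumar
\cite[Theorem 3.1]{Ku} adapted their method to three forms of any degree. That
method goes through the linked complete intersection, an infinite periodic complex
over it, and an inductive estimate for the regularity of its shifted diagonal
modules. It relies on \cite{CHTV} to start the induction and for all
$c\geq\frac{2d}3$.

\medskip

We prove the following statements.
\begin{itemize}
\item[(i)] Kumar's theorem: for $k=3$, the algebra $K[(I^e)_{ed+c}]$ is Koszul
whenever $c\geq\frac d2$ and $e>0$.
\item[(ii)] The same holds when $S$ is replaced by any Koszul algebra, but it
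fails for $k=4$, $d=5$, $c=3$, $e=1$.
\end{itemize}
Our main purpose is the proof of (i). It needs no regularity estimates and no
results from \cite{CHTV}, \cite{CC} or \cite{Ku}. The idea is to look for a good
monomial basis in a resolution of the algebra, where it is easy to find. The
equations of $\Rees(I)$ have bidegree $(d,1)$. The condition $2c\geq d$ says
exactly that the exterior variables attached to them can be padded by monomials
to reach degree $2$ on the diagonal.

\medskip

Section 2 contains two lemmas on the bar complex. The first is an analogue, for
subalgebras, of the change of rings lemma \cite[Lemma 2.1]{CC}. The second is
Priddy's argument for PBW algebras \cite{P}, with generators of various degrees
allowed as in Anick \cite{An}. Koszul conditions on DG algebras have been
considered before, see for instance \cite{M}.

\medskip

In Section 3 we prove (i). We use Tate's adjunction of variables \cite{T} to kill
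one syzygy, the same one that produces the periodic complex of \cite{CC}.

\medskip

Section 4, which is not needed for (i), contains (ii). This answers
\cite[Question 4.7]{Ku} positively for $k=3$, and answers both it and the question
of \cite{CHTV} negatively for $k=4$. We also show there that the regularity
estimate used in \cite{Ku} does not hold as stated, so that Section 3 repairs the
proof of the theorem as well as shortening it. References to \cite{Ku} are to the
arXiv version.

\section{Preliminary results on the bar complex}

In this section a \emph{DG algebra} is a $K$-algebra
$E=\bigoplus_{i,s\geq0}E_{i,s}$ with a differential
$\partial\colon E_{i,s}\to E_{i-1,s}$ satisfying the Leibniz rule. An element
$u\in E_{i,s}$ has \emph{homological degree} $|u|=i$ and \emph{degree}
$\deg u=s$. We assume that $E$ is finite dimensional in each degree and equals
$K$ in degree $0$. We write $E_+$ for the part of positive degree.

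The \emph{bar complex} is $BE=\bigoplus_{p\geq 0}E_+^{\otimes p}$. A tensor
$[u_1|\cdots|u_p]$ has degree $\sum\deg u_l$ and homological degree
$\sum(|u_l|+1)$. Its boundary is the usual signed sum of the tensors obtained by
applying $\partial$ to one entry, or by erasing one bar and multiplying the two
adjacent entries. A quasi-isomorphism of DG algebras induces a quasi-isomorphism
of bar complexes: filter by $p$ and apply the K\"unneth formula.

\begin{defn}
A complex $C$ of graded vector spaces is \emph{linear} if $H_m(C)_s=0$ for all
$s>m$.
\end{defn}

A standard graded algebra $D$, placed in homological degree $0$, has
$H_m(BD)=\Tor_m^D(K,K)$. So $D$ is Koszul if and only if $BD$ is linear. Tensor
products of linear complexes are linear. So is a complex with a filtration, finite
in each degree, whose graded pieces are linear.

\begin{lem}\label{extension}
Let $F\subset G$ be DG algebras with $(G/F)_{i,s}=0$ for $s>i+1$. If $BF$ is
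linear, then so is $BG$.
\end{lem}

\begin{proof}
Write $G_+=F_+\oplus W$ as bigraded vector spaces. The differential of $BG$ does
not increase the number of entries from $W$, so we may filter by this number. In
the graded pieces, multiplying an entry from $W$ by a neighbour from $F_+$ raises
the total degree of the entries from $W$. We filter again by this total degree.
What remains is a direct sum of tensor products of complexes
\[
BF\otimes W\otimes BF\otimes\cdots\otimes W\otimes BF,
\]
where $W\cong G/F$ has its homological degrees raised by one. Every factor is
linear.
\end{proof}

Let $L$ be a totally ordered set of bihomogeneous elements of $E_+$, finite in
each degree. We call its elements \emph{letters}. Words in the letters are ordered
first by length and then lexicographically. This order is compatible with
concatenation. The product in $E$ of a word $w$ is denoted by $\bar w$.

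\begin{defn}\label{sorted}
Suppose that certain ordered pairs of letters are declared \emph{sorted}, and call
a word sorted if all its pairs of consecutive letters are. These data are a
\emph{sorted basis} of $E$ if:
\begin{itemize}
\item[(a)] the elements $\bar w$, with $w$ sorted, form a $K$-basis of $E$;
\item[(b)] if $w$ is not sorted, then $\bar w$ is a linear combination of elements
$\bar v$ with $v$ sorted and $v<w$.
\end{itemize}
\end{defn}

\begin{lem}\label{pbw}
If $E$ has a sorted basis in which $\deg u\leq|u|+1$ for every letter $u$, then
$BE$ is linear.
\end{lem}

\begin{proof}
The tensors $[\bar w_1|\cdots|\bar w_p]$, with all $w_l$ sorted and nonempty, are
a basis of $BE$. Filtering by $\sum|\bar w_l|$ removes the terms that involve
$\partial$. Erasing a bar inside a sorted pair does not change the concatenation
$w=w_1\cdots w_p$, while erasing any other bar gives smaller words, by (b). So we
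may filter again by $w$.

The graded piece $C_w$ has one basis element for each way of placing bars in $w$
such that every unsorted pair receives a bar. Its differential erases the other
bars, one at a time. If $w$ contains a sorted pair, then $C_w$ is the mapping cone
of the isomorphism that erases the bar in this pair, so it is exact. Otherwise
$C_w$ is spanned by a single tensor $[u_1|\cdots|u_p]$ of letters, and
$\sum\deg u_l\leq\sum(|u_l|+1)$. In both cases $C_w$ is linear.
\end{proof}

\section{The bound for three forms}

The goal of this section is the following theorem.

\begin{thm}\label{main}
Let $f_1,f_2,f_3\in S$ be a regular sequence of forms of degree $d$, and let
$I=(f_1,f_2,f_3)$. If $c\geq\frac d2$ and $e>0$, then $K[(I^e)_{ed+c}]$ is Koszul.
\end{thm}

Let $T=S[t_1,t_2,t_3]$, with $t_i$ of bidegree $(0,1)$. In $T^3$ consider
$\ff=(f_1,f_2,f_3)$, $\bt=(t_1,t_2,t_3)$ and the unit vectors $\epsilon_i$. Since
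the $f_i$ are a regular sequence, $\Rees(I)$ is the quotient of $T$ by the minors
$h_i=\det(\ff,\bt,\epsilon_i)$, and these generate an ideal of height two. By the
Hilbert--Burch theorem \cite[Theorem 20.15]{E}, the sequence
\begin{equation}\label{HB}
0\to T(-2d,-1)\oplus T(-d,-2)\xrightarrow{(\ff\ \ \bt)}T(-d,-1)^3
\xrightarrow{(h_1\ h_2\ h_3)}T\to\Rees(I)\to0
\end{equation}
is exact. We attach two differential graded $T$-algebras to it.

\medskip

The first one, $Y$, is obtained by cancelling $T(-d,-2)$ in \eqref{HB}:
\[
Y_0=T,\qquad Y_1=T(-d,-1)^3/T\bt,\qquad Y_2=T\theta,
\]
where $\theta$ has bidegree $(2d,1)$. For $u,v\in Y_1$ we set
\[
\partial u=\det(\ff,\bt,u),\qquad \partial\theta=\ff,\qquad
uv=\det(\bt,u,v)\,\theta .
\]
The Leibniz rule amounts to $u\ff=(\partial u)\theta$, which is clear, and to
$\det(\bt,u,v)\ff\equiv(\partial u)v-(\partial v)u$ modulo $\bt$, which is
Cramer's rule. By \eqref{HB}, the map $Y\to\Rees(I)$ is a quasi-isomorphism.

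\medskip

The second one is the Tate complex $X=T\langle\eta_1,\eta_2,\eta_3,\zeta\rangle$.
The $\eta_i$ are exterior variables of homological degree $1$ and bidegree
$(d,1)$. The variable $\zeta$ has homological degree $2$ and bidegree $(d,2)$, and
has divided powers, so that
$\zeta^{(l)}\zeta^{(m)}=\binom{l+m}{m}\zeta^{(l+m)}$. The differential is
\[
\partial\eta_i=h_i,\qquad \partial\zeta^{(m)}=\omega\,\zeta^{(m-1)},
\qquad\text{where }\omega=t_1\eta_1+t_2\eta_2+t_3\eta_3 .
\]
Note that $\partial\omega=\det(\ff,\bt,\bt)=0$. Since $\bt=0$ in $Y_1$, there is a
map of differential graded $T$-algebras $\pi\colon X\to Y$ with
$\pi(\eta_i)=\epsilon_i$ and $\pi(\zeta^{(m)})=0$ for $m>0$.

A $K$-basis of $X$ is given by the monomials
\begin{equation}\label{monomial}
\zeta^{(m)}\eta_{i_1}\cdots\eta_{i_q}\,x^at^b,\qquad
i_1<\dots<i_q,\quad a\in\mathbb N^n,\quad b\in\mathbb N^3 .
\end{equation}
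We say that this monomial has \emph{level} $m+q$, and that $Y_j$ has level $j$.
The level is additive on products, is preserved by $\pi$, and is not increased by
$\partial$. Hence we obtain DG subalgebras
\[
E\subset X_\Delta,\qquad F\subset Y_\Delta
\]
by keeping, in each degree $s$, only the levels $j$ with $2j\leq s$.

\begin{lem}\label{qi}
The map $\pi\colon E\to F$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Filter $X$ and $Y$ by level, and let $\Lambda^q$ be the $q$-th exterior power of
$\bigoplus T\eta_i$. On the graded pieces of level $j$, the mapping cone of $\pi$
is
\[
0\to\Lambda^0\zeta^{(j)}\xrightarrow{\ \omega\ }\Lambda^1\zeta^{(j-1)}
\xrightarrow{\ \omega\ }\cdots\xrightarrow{\ \omega\ }\Lambda^j
\xrightarrow{\ \pi\ }Y_j\to0 .
\]
For $j\leq1$ it is exact by the definition of $Y$. For $j\geq2$ it is the Koszul
complex of $t_1,t_2,t_3$; when $j=2$, identify $\theta$ with $\eta_1\eta_2\eta_3$
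to see this. Its only homology is then a copy of $T/(t_1,t_2,t_3)=S$, generated by
$\theta$ if $j=2$ and by $\eta_1\eta_2\eta_3\zeta^{(j-3)}$ if $j\geq3$. In both
cases the homology lies in bidegrees $(*,2j-3)$. But level $j$ occurs in $E$ and
$F$ only in bidegrees $(cs,es)$ with $es\geq s\geq2j$.
\end{proof}

\begin{lem}\label{basis}
If $c\geq\frac d2$, then $BE$ is linear.
\end{lem}

\begin{proof}
We apply Lemma \ref{pbw}. The letters are the following monomials of $E$.
\[
\begin{array}{c|l|c|c|c|c}
\text{type}&\text{letter }u&\text{degree of }x^a&\text{degree of }t^b&\deg u&|u|\\
\hline
1&\zeta^{(m)}x^at^b,\ m\geq1&m(2c-d)&m(2e-2)&2m&2m\\
2&\eta_i\,x^at^b&2c-d&2e-1&2&1\\
3&x^at^b&c&e&1&0
\end{array}
\]
All of them satisfy $\deg u\leq|u|+1$. Inside each letter, write the $x$'s, and
then the $t$'s, in order of increasing index. Order the letters by type, then by
$m$, then lexicographically by their lists of indices.

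Call a word sorted if, reading from left to right:
\begin{itemize}
\item the types weakly increase, and type $1$ occurs at most once;
\item the indices of the $x$'s weakly increase, so do those of the $t$'s, and
those of the $\eta$'s strictly increase.
\end{itemize}
This can be checked on pairs of consecutive letters. Indeed, once the types
increase, the letters that contain an $x$ are consecutive, and likewise for $t$
and for $\eta$.

A monomial \eqref{monomial} of $E$ has degree $s=2m+2q+r$ with $r\geq0$. The
degrees of its factors $x^a$ and $t^b$ are therefore
\[
m(2c-d)+q(2c-d)+rc\qquad\text{and}\qquad m(2e-2)+q(2e-1)+re .
\]
So it is the product of exactly one sorted word: take one letter of type $1$ if
$m>0$, then $q$ letters of type $2$, then $r$ letters of type $3$, and fill them
from the left with the variables in increasing order. This proves condition (a) of
Definition \ref{sorted}.

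For (b), let $w$ be unsorted with $\bar w\neq0$. Then $\bar w$ is a scalar multiple
of a monomial $\bar v$ with $v$ sorted. If $w$ has several letters of type $1$,
then $v$ is shorter than $w$. Otherwise $v$ and $w$ have equally many letters of
each type. At the first place where they differ, the letter of $v$ has the smallest
type and the smallest indices not yet used, so it is smaller than the letter of
$w$. In both cases $v<w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the maps of DG algebras
\[
E\xrightarrow{\ \simeq\ }F\ \subset\ Y_\Delta\xrightarrow{\ \simeq\ }
\Rees(I)_\Delta .
\]
By Lemmas \ref{basis} and \ref{qi}, the complex $BF$ is linear. If
$(Y_\Delta/F)_{j,s}\neq0$, then $s\leq2j-1$ and $j\leq2$, so $s\leq j+1$. Hence
$BY_\Delta$ is linear by Lemma \ref{extension}, and $\Rees(I)_\Delta$ is Koszul.
\end{proof}

\begin{rem}
The inequality $2j-1\leq j+1$ fails for $j=3$, a homological degree that appears
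as soon as there are four forms. Proposition \ref{four} shows that the theorem
fails with it.
\end{rem}

\section{Other base rings and more forms}

We first replace $S$ by a Koszul algebra $A$. Let $V=A_1$, and let
$Q\subset V\otimes V$ be the space of quadratic relations of $A$. We use Backelin's
theorem \cite[Chapter 2, Theorem 4.1 and Chapter 1, Proposition 7.1]{PP}: for every
$N$, the space $V^{\otimes N}$ has a basis such that each subspace
$Q_i=V^{\otimes (i-1)}\otimes Q\otimes V^{\otimes (N-i-1)}$, $0<i<N$, is spanned
by a part of it.

\begin{thm}\label{base}
Theorem \ref{main} holds with any commutative standard graded Koszul $K$-algebra
$A$ in place of $S$.
\end{thm}

\begin{proof}
The ring $A$ is free over the polynomial ring $K[f_1,f_2,f_3]$, so \eqref{HB} is
exact by flat base change. Only Lemma \ref{basis} needs a new argument.

Omit the factor $x^a$ from the letters, and let $\nu(u)$ be the degree which that
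factor had. Extend $\nu$ additively to words. Then
$E=\bigoplus A_{\nu(w)}\bar w$, the sum being over the sorted words. Filter $BE$ as
in Lemma \ref{pbw}. In the piece $C_w$, an allowed placement of bars
$w_1|\cdots|w_p$ now contributes $A_{\nu(w_1)}\otimes\cdots\otimes A_{\nu(w_p)}$.
Put $N=\nu(w)$, and say that a bar following an initial segment $w'$ of $w$ has
position $\nu(w')$. This contribution is then the quotient of $V^{\otimes N}$ by
those $Q_i$ for which no bar has position $i$.

Suppose that several places in $w$ have the same position $i>0$. The first of them
lies between a letter with $\nu>0$ and a letter with $\nu=0$. Such a pair is
unsorted, so it always has a bar. It follows that a vector of Backelin's basis
either vanishes for all placements, or survives exactly for the placements that
contain a certain set of bars. Thus $C_w$ splits into one summand for each basis
vector. As in Lemma \ref{pbw}, a summand is exact unless all bars are prescribed,
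and then it is linear because $\deg u\leq|u|+1$ for every letter.
\end{proof}

We return to the polynomial ring $S$ and use three known facts. Veronese subrings
and Segre products of Koszul algebras are Koszul \cite{BF}. For $a\geq0$, the
module $\bigoplus_sS_{cs-a}$ is generated in degree $\lceil a/c\rceil$ and has a
linear resolution over the Veronese ring $S^{(c)}$ \cite{ABH}. A nonzero Segre
product of modules with linear resolutions over Koszul algebras has a linear
resolution over the Segre product of the algebras \cite[Lemma 6.5]{CHTV}.

\begin{prop}\label{four}
Let $I\subset S$ be generated by a regular sequence of four forms of degree $5$.
Then $D=K[I_8]$ is not Koszul. More precisely, $\Tor_4^D(K,K)_5\neq0$.
\end{prop}

\begin{proof}
Here $(c,e)=(3,1)$. Let $P=K[t_1,\dots,t_4]$, and let $Z_j\subset\bigwedge^jP^4$ be
the Koszul cycles of $t_1,\dots,t_4$, graded by the degree of their coefficients.
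Then $Z_0=P$ and $Z_4=0$, while $Z_1,Z_2,Z_3$ are generated in degree $1$ and have
linear resolutions. The algebra $K[y_1,\dots,y_4]\otimes Z$, with the Koszul
differential of the $y_i$, is the approximation complex of the regular sequence
$t_1,\dots,t_4$. It resolves $P[y]/(y_it_j-y_jt_i)$, see \cite{HSV}. Apply the flat
base change $y_i\mapsto f_i$ and take diagonals. This gives a DG algebra $G$ with a
quasi-isomorphism $G\to D$ and with
\[
G_{j,s}=S_{3s-5j}\otimes(Z_j)_s .
\]
By the facts above, $U=G_0$ is Koszul, and $G_1,G_2,G_3$ are nonzero $U$-modules
with linear resolutions, generated in degrees $2,4,5$ respectively.

Let $C$ be the part of $BG$ of degree $5$. Filter it by the sum $j$ of the
homological degrees of the entries, and let $C'$ be the subcomplex where $j\leq2$.
For degree reasons $C/C'$ is $G_{3,5}\neq0$, placed in homological degree $4$. So
it suffices to prove that $H_3(C')=0$, which we check on the graded pieces.

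For $j=0$ we get $\Tor_3^U(K,K)_5=0$. For $j=1$ the piece is
$BU\otimes G_1\otimes BU$. After filtering by the degree of the last factor, its
homology becomes $\Tor^U(K,G_1)\otimes\Tor^U(K,K)$, with homological degrees raised
by two. So this piece is linear. For $j=2$ the only chains of homological degree $3$
are the $[g]$ with $g\in G_{2,5}$. They are boundaries, since
$G_{2,5}=U_1G_{2,4}$.
\end{proof}

\begin{rem}\label{gap}
Let $R$ be a quotient of a bigraded polynomial ring by a regular sequence of
bidegree $(d,1)$, and let $\frac d2\leq c<\frac{2d}3$. In
\cite[Proposition 2.10]{Ku} it is asserted that $R_\Delta$ is Koszul and that
\[
\reg_{R_\Delta}R(-a,-b)_\Delta\leq\max\{\lceil a/c\rceil,\lceil b/e\rceil\}.
\]
The last step of the proof applies its Case 1 to $R(\alpha,0)_\Delta$ with
$0\leq\alpha<c$, where the strict inequality required in Case 1 fails. This is
harmless for $\alpha=0$, as in \cite{CC}, but not in general.

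Indeed, take $(c,e)=(3,1)$ and a regular sequence $g_1,g_2,g_3\in T$ of bidegree
$(5,1)$, such as $g_i=x_i^5t_i$. The diagonal $G$ of its Koszul complex again has
$G_1,G_2,G_3$ generated in degrees $2,4,5$, with linear resolutions over
$G_0=T_\Delta$. By the proof of Proposition \ref{four}, the algebra
$(T/(g_1,g_2,g_3))_\Delta$ is not Koszul. The regularity bound must then fail
already for a sequence of length at most two, with $(a,b)=(5,1)$. Otherwise
$g_1,g_2,g_3$ would define three successive quotients of $T_\Delta$, each of
regularity at most $1$ over the previous ring, and such quotients preserve
Koszulness by \cite[Lemma 2.1]{CC}.
\end{rem}

The correct bound for more than three forms remains to be found.

\begin{quest}
Let $k\geq4$. For which $c$ with $\frac d2\leq c<\frac{d(k-1)}k$ is
$K[(I^e)_{ed+c}]$ Koszul?
\end{quest}

\end{document}
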